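\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Treetopes and their Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Eppstein's characterization of the graphs of $4$-treetopes, in a corrected form, and of his theorem that these graphs can be recognized in polynomial time. Both follow from one local criterion: a planar graph and a tree attached to it at its leaves form the base and canopy of a $4$-treetope exactly when, at each internal node of the tree, contracting the branches turns the planar graph into a simple $3$-connected graph. The correction is necessary. We describe a clustering of the hexagonal prism that meets the original conditions but whose cluster graph belongs to no $4$-treetope.
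\end{abstract}

\section{Introduction}

Steinitz~\cite{Ste} identified the graphs of three-dimensional polytopes as the simple, planar, $3$-connected graphs. No such description is known in dimension four, where even deciding whether a given face lattice is realizable is hard~\cite{RicZie}. Eppstein~\cite{Epp} found a tractable class, the \emph{treetopes}, which extend the polyhedra of Halin graphs to higher dimensions. His main result describes the graphs of $4$-treetopes as the cluster graphs of \emph{well-connected clusterings} of polyhedral graphs, and concludes that they can be recognized in polynomial time. We know of no other proof.

That proof classifies all faces of a treetope, establishes the connectivity of clusters by induction, and develops a calculus of expansions and contractions. It then realizes each expansion by a convex hull construction, and locates contractible clusters through a case analysis of candidate vertices.

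Here we work with a single condition, that each internal node of the tree has the kind of link required of a vertex of a $4$-polytope. Its necessity can be read from the $2$-faces alone. It is inherited under contraction for a trivial reason: the remaining links do not change. Its sufficiency follows by joining pyramids, one at a time, where each join is an intersection of two polyhedra in a common prism. The global connectivity properties then follow from Steinitz's theorem with no separate induction. For recognition, the contractible clusters are visible as connected components of the edges that lie in triangles. Beyond basic polytope theory~\cite{Zie} and standard graph algorithms, we need only the classical results on which the original also rests: the theorems of Steinitz, of Whitney~\cite{Whi}, and of Barnette and Gr\"unbaum~\cite{BarGru}. No result of~\cite{Epp} is assumed.

One direction of the characterization is false as stated in~\cite{Epp}.\footnote{All comparisons are with the arXiv text of October 2015. We have not compared the conference and journal versions.} Its definition requires $3$-connectivity to survive the contraction of any one cluster or complement of a cluster. It must instead survive the simultaneous contraction of disjoint ones. We prove the equivalence with this change. The resulting class is exactly the one generated by the expansions of~\cite{Epp}, so it includes every clustering that the original construction realizes. The other direction of the characterization, and the existence of a polynomial-time recognition algorithm, are proved as originally stated.

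Several ideas below are Eppstein's. These are the unique rising edge at each vertex, the description of a link as a contraction of the base (which occurs inside his proof of external connectivity), induction on extremal nodes, the dual use of the Barnette--Gr\"unbaum theorem, and recognition by greedy contraction. The joining operation is the known \emph{connected sum} of polytopes, in the form used by Buchstaber and Ray for simple polytopes~\cite{BucRay,BucPan}; it is polar to gluing along facets~\cite{Ric}. In dimension three, Eppstein has related generalized Halin graphs to glued pyramids~\cite{EppHalin}.

Section~\ref{sec:treetopes} states the local condition and proves it necessary. Section~\ref{sec:clusters} introduces clusterings and contraction. Section~\ref{sec:realization} proves the characterization and Section~\ref{sec:recognition} gives the algorithm. Section~\ref{sec:examples}, on which nothing else depends, explains the differences from the original statements.

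\section{Treetopes}
\label{sec:treetopes}

\subsection{Definitions}

Our graphs have no loops but may have parallel edges. To \emph{contract} a vertex set $X$ of a graph $F$ is to merge it into one vertex and discard the edges inside it. All other edges keep their identities, even if they become parallel. We write $F/X$ for the result. A $3$-connected graph has at least four vertices, and a graph is \emph{polyhedral} if it is simple, planar, and $3$-connected. By Whitney's theorem, the cyclic order of the edges at a vertex of a polyhedral graph is the same, up to reversal, in all planar drawings and all realizations as a $3$-polytope. We identify each cyclic order with its reversal.

\begin{definition}
A \emph{$4$-treetope} is a $4$-polytope with a chosen facet, its \emph{base}, that contains at least two points of each face of dimension two or more.
\end{definition}

The \emph{link} of a vertex $v$ of a polytope is its section by a hyperplane that strictly separates $v$ from the other vertices. The vertices and edges of the link correspond to the edges and $2$-faces at~$v$. The \emph{cone} of the polytope at $v$ has apex $v$ and is spanned by the edges at $v$.

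\begin{definition}
A \emph{canopy} over a graph $F$ is a tree $T$ whose leaves are exactly the vertices of $F$ and that has at least one other vertex. These other vertices are its \emph{nodes}. The \emph{branches} at a node $t$ are the sets into which the components of $T-t$ divide $V(F)$. The \emph{link graph} $F_t$ is obtained from $F$ by contracting every branch at $t$. The pair $(F,T)$ is \emph{admissible} if $F$ is planar and every link graph is simple and $3$-connected.
\end{definition}

\subsection{Face structure}

\begin{theorem}
\label{thm:necessary}
Let $P$ be a $4$-treetope with base $B$, let $F$ be the graph of $B$, and let $T$ consist of the remaining edges of $P$. Then $T$ is a canopy over $F$ and $(F,T)$ is admissible.
\end{theorem}

\begin{proof}
Given an affine height function $h$, call an edge $vw$ \emph{rising} at $v$ if $h(w)>h(v)$. If $v$ has two or more rising edges, then it is the unique lowest point of some $2$-face. Indeed, the rising edges correspond to the vertices of the link that are higher than $v$. These induce a connected subgraph, since each has an increasing path to the highest face of the link. So two of them are adjacent, and the corresponding $2$-face has both of its edges at $v$ rising.

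Take $h$ to be the distance from the hyperplane of $B$. Each vertex of $B$ has an edge leaving $B$, and it has only one, because no $2$-face meets $B$ in a single point. Now perturb $h$ so that all vertices have distinct heights, with those of $B$ still lowest. A vertex outside $B$ has at most one rising edge, because no $2$-face misses $B$, and only the highest vertex has none. Thus each vertex but the highest is the lower end of exactly one edge of $T$, so $T$ is a spanning tree. Vertices outside $B$ have degree at least four in $T$, so its leaves are the vertices of $B$.

A $2$-face not contained in $B$ meets $B$ in an edge $xy$, and the rest of its boundary is the path in $T$ from $x$ to $y$. Every edge of $B$ arises in this way, because the $2$-faces through an edge of $P$ do not all lie in one facet. Hence the $2$-faces through a node $t$ correspond bijectively to the edges $xy$ of $F$ with ends in different branches at $t$. Such a face contains the two edges at $t$ that lead toward $x$ and $y$. So $F_t$ is the graph of the link of $t$. Both this link and $B$ are $3$-polytopes, and their graphs are polyhedral.
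\end{proof}

\section{Clusterings}
\label{sec:clusters}

\subsection{Definitions}

A \emph{clustering} of $F$ is a family of nonempty vertex sets, including $V(F)$, any two of which are nested or disjoint, and no two of which are complementary. It determines a tree $T$ with a node for each cluster. Each vertex of $F$ is joined to the smallest cluster containing it, and each proper cluster is joined to the next larger one. The \emph{cluster graph} is $F\cup T$. Conversely, a canopy whose nodes have degree at least three comes from a clustering: root it at any node, and take the set of leaves below each node.

The branches of such a canopy are the singletons, the proper clusters, and the complements of proper clusters. In these terms, the first half of the next definition is the one given in~\cite{Epp}, and the second half is our correction.

\begin{definition}
A clustering of a polyhedral graph $F$ is \emph{well-connected} if:
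\begin{itemize}
\item[(W1)] every node has degree at least four;
\item[(W2)] two disjoint branches that do not cover $V(F)$ are joined by at most one edge; and
\item[(W3)] contracting any one branch of $F$ leaves a $3$-connected graph.
\end{itemize}
It is \emph{strongly well-connected} if, in addition:
\begin{itemize}
\item[(W4)] for any family of disjoint branches, no two of which cover $V(F)$, contracting each member of the family leaves a $3$-connected graph.
\end{itemize}
\end{definition}

\subsection{Contraction}

\begin{definition}
The \emph{star} of a node is the set consisting of the node and its adjacent leaves. A node is \emph{extremal} if it is adjacent to exactly one other node.
\end{definition}

Every canopy with more than one node has an extremal node.

\begin{lemma}
\label{lem:contract}
Let $(F,T)$ be admissible, and let $t$ be an extremal node with star $S=X\cup\{t\}$, where $X\subset V(F)$. Then $X$ has at least three vertices and induces a connected subgraph of $F$, each vertex of $S$ has at most one edge of $F\cup T$ leaving $S$, and $(F/X,T/S)$ is admissible.
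\end{lemma}

\begin{proof}
The link graph $F_t$ is obtained by contracting $V(F)\setminus X$ to a vertex $w$. The first claim holds because $F_t$ is $3$-connected and $X$ induces $F_t-w$. The second holds because $F_t$ is simple and $t$ is extremal. Finally, $F/X$ is planar because $X$ is connected, and the link graphs of the other nodes are unchanged because each of these nodes has $X$ inside one branch.
\end{proof}

\section{Realization}
\label{sec:realization}

\subsection{Face and cone shapes}

\begin{lemma}[Barnette and Gr\"unbaum~\cite{BarGru}]
\label{lem:BG}
Let $q_1,\dots,q_k$ be the vertices of a face of a polyhedral graph, and $p_1,\dots,p_k$ the vertices of a convex polygon in $\mathbb{R}^3$, both in cyclic order. Then the graph is realized by a $3$-polytope that has this polygon as a face, with each $q_j$ at $p_j$.
\end{lemma}

We use its polar form.

\begin{lemma}
\label{lem:cone}
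Let $w$ be a vertex of a polyhedral graph $H$, and let $K\subset\mathbb{R}^3$ be a pointed three-dimensional polyhedral cone with apex $a$, whose extreme rays are matched in cyclic order with the edges at $w$. Then $H$ is realized by a $3$-polytope with $w$ at $a$ and each edge at $w$ on its matching ray.
\end{lemma}

\begin{proof}
Put the origin in the interior of $K$, and write the facet inequalities of $K$, in cyclic order, as $p_j\cdot x\le1$. The points $p_j$ are the consecutive vertices of a convex polygon in the plane $\{p: p\cdot a=1\}$, and they are matched with the faces of $H$ around $w$. By Lemma~\ref{lem:BG}, realize the dual graph of $H$ by a polytope with the corresponding vertices at the points $p_j$. After an affine transformation that fixes the plane pointwise, the origin is interior to this polytope. Its polar has graph $H$, has $w$ at $a$, and has the required facet planes $p_j\cdot x=1$ around $w$.
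\end{proof}

\subsection{Connected sums}

\begin{lemma}
\label{lem:sum}
Let $P_1,P_2\subset\mathbb{R}^4$ be $4$-polytopes, with graphs $G_1,G_2$, that have the same cone $K$ at a common vertex $v$. Take the disjoint union of $G_1-v$ and $G_2-v$ and, for each extreme ray of $K$, join the neighbor of $v$ on that ray in $P_1$ to the one in $P_2$. The result is the graph of a $4$-polytope $R$. The vertices that come from any one facet of $K$ form the vertex set of a facet of $R$.
\end{lemma}

\begin{proof}
Choose coordinates $(x,z)\in\mathbb{R}^3\times\mathbb{R}$ in which $v=0$ and $K$ is the cone over $L\times\{1\}$, for a $3$-polytope $L$. Each $P_i$ is cut from $K$ by finitely many inequalities $\alpha\cdot x+\beta z\le 1$. Let $f_i(y)$ be the maximum of the corresponding functions $\alpha\cdot y+\beta$; it is positive on $L$ because $P_i$ is bounded. The projective map $(x,z)\mapsto(x/z,1/z)$ takes $P_i\setminus\{v\}$, face by face, onto
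\[
U_i=\{(y,s): y\in L,\ s\ge f_i(y)\}.
\]
The edges at $v$ become vertical rays over the vertices of $L$. Choose $M$ larger than all values of $f_1$ and $f_2$ on $L$, reflect $U_2$ in the hyperplane $s=M$, and intersect it with $U_1$:
\[
R=\{(y,s): y\in L,\ f_1(y)\le s\le 2M-f_2(y)\}.
\]
For small $\epsilon>0$, this polytope agrees with $U_1$ where $s<M+\epsilon$, and with the reflection of $U_2$ where $s>M-\epsilon$. So it has the vertices and bounded edges of both, and its only other edges are the overlaps of the two rays over each vertex of $L$. The part of $R$ over a facet of $L$ is a facet of~$R$.
\end{proof}

\subsection{Characterizing $4$-treetopes}

\begin{theorem}
\label{thm:main}
For a graph $G$ with a subgraph $F$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ is the graph of a $4$-treetope whose base has graph $F$.
\item[(b)] $G=F\cup T$ for an admissible pair $(F,T)$.
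\item[(c)] $F$ is polyhedral, and $G$ is the cluster graph of a strongly well-connected clustering of $F$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:necessary} shows that (a) implies (b).

\smallskip\noindent\emph{(b) implies (a).}
We use induction on the number of nodes. If $t$ is the only node, then $F=F_t$ is polyhedral, and we take a pyramid over a realization of $F$.

Otherwise let $t$ be an extremal node, $X$ its set of adjacent leaves, and $u$ its adjacent node. Write $v$ for the new vertex of $F/X$, and $w$ for the vertex of $F_t$ that represents $V(F)\setminus X$. By Lemma~\ref{lem:contract} and induction, $G/(X\cup\{t\})$ is the graph of a $4$-treetope $P_1$ whose base $B_1$ has graph $F/X$.

Both $X$ and its complement induce connected subgraphs of $F$, namely $F_t-w$ and $(F/X)-v$. So either or both can be contracted within a planar drawing of $F$. In particular $F_t$ is polyhedral. Contracting both leaves a bundle of parallel edges from $v$ to $w$, which shows that these edges have the same cyclic order at $v$ in $F/X$ as at $w$ in $F_t$. By Lemma~\ref{lem:cone}, $F_t$ has a realization $B_2$, in the hyperplane of $B_1$, with $w$ at $v$ and with each of these edges on the same ray as in $B_1$.

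Let $P_2$ be the pyramid over $B_2$ with its apex, labeled $t$, placed at the point $u$. The only edge of $P_1$ at $v$ outside $B_1$ is $vu$, so $P_1$ and $P_2$ have the same cone at $v$. Apply Lemma~\ref{lem:sum}. The joining edges are $tu$ and the edges of $F$ leaving $X$, so the resulting polytope has graph $G$. The common cone of $B_1$ and $B_2$ gives it a facet with vertex set $V(F)$, and hence with graph $F$. Every face of dimension at least two contains a cycle, and therefore an edge of $F$. So this facet is a base.

\smallskip\noindent\emph{(c) implies (b).}
By (W1), no two branches at a node $t$ cover $V(F)$. So $F_t$ is simple by (W2) and $3$-connected by (W4).

\smallskip\noindent\emph{(b) implies (c).}
A node $t$ has degree $|V(F_t)|\ge4$, so $T$ comes from a clustering that satisfies (W1). Consider disjoint branches $X_i$, no two covering $V(F)$, where $X_i$ comes from a component $T_i$ of $T-t_i$. Each $T_i$ is one side of an edge of $T$, so any two of them are disjoint, are nested, or cover $T$. The assumptions exclude the last two cases. Also $t_i\notin T_j$, since otherwise $T_i$ and $T_j$ would be the two sides of one edge. We may therefore shrink each $T_i$ in turn to a leaf, by repeatedly contracting the star of one of its nodes farthest from $t_i$. By Lemma~\ref{lem:contract} the pair stays admissible. Since (b) implies (a), the graph obtained from $F$ by contracting each $X_i$ is the graph of a base, and so is polyhedral. Its simplicity gives (W2), its connectivity gives (W3) and (W4), and the empty family shows that $F$ is polyhedral.
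\end{proof}

\section{Recognition}
\label{sec:recognition}

Admissibility is easy to test, so the only remaining task is to find the canopy.

\subsection{Finding extremal stars}

\begin{definition}
Delete from a graph $G$ all edges that lie in no triangle. A \emph{bud} of $G$ is the vertex set $N$ of a component of the result, such that $2\le|N|<|V(G)|$ and each vertex of $N$ has at most one edge of $G$ leaving $N$.
\end{definition}

\begin{lemma}
\label{lem:bud}
If $(F,T)$ is admissible, the buds of $F\cup T$ are exactly the stars of the extremal nodes.
\end{lemma}

\begin{proof}
The stars partition the vertices, and we claim that every triangle lies in one star. A triangle through a node also has an edge of $F$, so it lies in the star of that node. For a triangle $xyz$ in $F$, let $t$ be the node adjacent to $x$. The edges $xy$ and $xz$ are not parallel in $F_t$, so $x$, $y$, and $z$ lie in three different branches at $t$. Only one node of a tree separates three given leaves from each other. By symmetry, $t$ is therefore adjacent to $y$ and $z$ as well.

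If $t$ is extremal, Lemma~\ref{lem:contract} shows that every edge from $t$ to a leaf lies in a triangle. So the star of $t$ is a whole component, and by the same lemma it is a bud.

Conversely, a bud $N$ lies in the star of some node $t$. It contains $t$, since every edge in the star either ends at $t$ or forms a triangle with $t$. It contains no other node, so $t$ is adjacent to at most one node. If $t$ were the only node, every edge at $t$ would lie in a triangle, and $N$ would contain all vertices. So $t$ is extremal and $N$ is its star.
\end{proof}

\subsection{The algorithm}

Let the input $G_0$ have $n$ vertices. We reject it at once if it has more than $4n$ edges, which is too many for the union of a simple planar graph and a tree. Otherwise we proceed as follows.
\begin{enumerate}
\item For $i=1,2,\dots$, as long as $G_{i-1}$ has a bud $N_i$, contract it to a vertex $v_i$ to form $G_i$. Let $G_m$ be the last graph.
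\item For each vertex $r$ of $G_m$:
\begin{itemize}
\item Let $E$ be the set of edges of $G_m$ at $r$.
\item For $i=m,\dots,1$, abandon $r$ unless $E$ has exactly one edge at $v_i$. Take the end of that edge in $N_i$, and add to $E$ all edges of $G_{i-1}$ at this end.
\item Accept if $G_0=F\cup T$ for an admissible pair $(F,T)$ in which $T$ has edge set $E$.
\end{itemize}
\item If no choice of $r$ led to acceptance, reject.
\end{enumerate}

\begin{theorem}
\label{thm:recognize}
This algorithm decides in time $O(n^3)$ whether its input is the graph of a $4$-treetope.
\end{theorem}

\begin{proof}
Acceptance is always correct, by Theorem~\ref{thm:main}. Conversely, suppose that $G_0=F_0\cup T_0$ with $(F_0,T_0)$ admissible. By Lemmas~\ref{lem:bud} and~\ref{lem:contract}, each $N_i$ is the star of an extremal node of $T_{i-1}$, and $G_i$ comes from an admissible pair with canopy $T_i=T_{i-1}/N_i$. Since $G_m$ has no bud, $T_m$ has a single node $r$. For this $r$, the set $E$ starts as the edge set of $T_m$. In $T_i$ the vertex $v_i$ is a leaf, and the end of its edge in $N_i$ is the extremal node. So each step changes $E$ from the edge set of $T_i$ to that of $T_{i-1}$, and the algorithm accepts.

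There are at most $n$ contractions, and each takes time $O(n^2)$ if we test every edge against every vertex to find the triangles. There are at most $n$ choices of $r$. Each takes time $O(n^2)$, dominated by one planarity test and at most $n$ tests of $3$-connectivity, each in linear time~\cite{HopTar73,HopTar74}.
\end{proof}

\section{Comparison with the original statements}
\label{sec:examples}

\subsection{Well-connectedness is not sufficient}

\begin{observation}
There is a well-connected clustering whose cluster graph is not the graph of a $4$-treetope, for any choice of base.
\end{observation}

\begin{proof}
Let $F$ be the hexagonal prism, with cycles $a_1\dots a_6$ and $b_1\dots b_6$ and edges $a_ib_i$. Take as proper clusters the opposite squares
\[
X=\{a_1,a_2,b_1,b_2\},\qquad Y=\{a_4,a_5,b_4,b_5\},
\]
and let $r$ be the node of the cluster $V(F)$. The nodes have degrees $5$, $5$, and $6$, giving (W1). The edges leaving $X$ form a matching, as do those leaving $Y$, and no edge joins $X$ to $Y$. This gives (W2). Contracting the complement of $X$ gives a wheel. The graph $F/X$ is also $3$-connected: a cut of at most two vertices must contain the new vertex, since $F$ is $3$-connected, but $F-X$ is a $2$-connected ladder. The same holds for $Y$, giving (W3).

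In the cluster graph, the star of the node of $X$ is a bud. After it is contracted to a vertex $x$, the star of the node of $Y$ is a bud; contract it to $y$. If the cluster graph belonged to a $4$-treetope, then by Lemmas~\ref{lem:bud} and~\ref{lem:contract} and Theorem~\ref{thm:main}, so would the resulting graph. But in that graph $\{x,y,r\}$ separates $a_3b_3$ from $a_6b_6$, whereas graphs of $4$-polytopes are $4$-connected~\cite{Bal}.
\end{proof}

The step that fails in~\cite[Section~3.2]{Epp} is the assertion that contracting a minimal cluster preserves well-connectedness. In the example, contracting $X$ destroys (W3) for $Y$.

The construction in~\cite{Epp} realizes the clusterings obtained from one-cluster clusterings of polyhedral graphs by \emph{expansions}. An expansion replaces a vertex $v$ by a new cluster $H-w$, where $H$ is polyhedral and the edges at $v$ and $w$ are matched in cyclic order. It preserves planarity, adds a node with link graph $H$, and changes no other link graph. So it preserves admissibility. Conversely, the induction step of Theorem~\ref{thm:main}, applied to a minimal proper cluster, reverses an expansion. The clusterings generated by expansions are therefore exactly the strongly well-connected ones.

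\subsection{The final test is needed}

The algorithm in~\cite[Section~5.3]{Epp} accepts when its contractions reach a pyramid, without comparing the cyclic orders on the two sides of each contraction. Take two wheels with rims $1234$ and $1'2'3'4'$, join their hubs, and add the edges $11'$, $22'$, $34'$, and $43'$. That algorithm contracts one wheel, obtains the graph of a pyramid over a square pyramid, and accepts. However, both wheels are buds, so by Lemma~\ref{lem:bud} the nodes of an admissible pair would have to be the two hubs. The remaining graph is not planar, because the rims order the four joining edges differently. Our test of admissibility rejects this input.

\section{Conclusions}

A planar graph with a canopy is realizable as a $4$-treetope as soon as each node has a polyhedral link graph, and it is then realized by a connected sum of pyramids over those links. This yields both the corrected clustering characterization and a cubic-time recognition algorithm. Our construction still applies the Barnette--Gr\"unbaum theorem repeatedly, and we have not bounded the coordinates it produces. We therefore leave open Eppstein's question of whether a realization can be constructed in polynomial time.

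\end{document}
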